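\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{classical}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title[Complemented subspaces of noncommutative $L_1$]
{Complemented subspaces of noncommutative $L_1$ with the Radon--Nikodym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the predual of the hyperfinite $\mathrm{II}_1$ factor has a complemented subspace with the Radon--Nikodym property which does not embed into the trace class. It follows that the Lewis--Stegall theorem fails for every von Neumann algebra which is not of type I. For type I algebras we prove the theorem for completely bounded projections. The counterexample comes from an infinite sequence of matrix algebras in the CAR algebra which satisfies Voiculescu's inequality for free variables.
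\end{abstract}

\maketitle

\section*{Introduction}

Two classical theorems single out $\ell_1$ among the complemented subspaces of $L_1$. Lindenstrauss and Pe{\l}czy\'nski \cite{LP} proved that no other infinite dimensional one has an unconditional basis. Lewis and Stegall \cite{LS} reached the same conclusion from a much weaker assumption, the Radon--Nikodym property (RNP for short). A large part of the isomorphic theory of $L_p$ has since been carried over to Schatten classes and general von Neumann algebras, see \cite{AL,HRS,RX}. Our subject is the noncommutative form of the second theorem.

\begin{classical}[Lewis--Stegall '73]
An infinite dimensional complemented subspace of $L_1[0,1]$ with the RNP is isomorphic to $\ell_1$.
\end{classical}

There is only one candidate for the role of $\ell_1$. The separable preduals with the RNP are those of the atomic algebras \cite{Chu}, and they are all complemented in the trace class $S_1$. The noncommutative Lewis--Stegall problem is therefore whether every complemented subspace of $M_*$ with the RNP is isomorphic to a complemented subspace of $S_1$.

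Let us recall what is known. For $1<p<\infty$, independent three-valued random variables span Rosenthal's complemented subspace $X_p$ of $L_p$ \cite{R1}, which contains $\ell_q$ when $p<q<2$ \cite{R2}. The underlying inequalities were extended to noncommutative $L_p$ by Junge and Xu \cite{JX}. At $p=1$ the projection is unbounded, as the Lewis--Stegall theorem requires. Free variables behave better. Voiculescu \cite{V} showed that free, centered, self-adjoint variables satisfy
\begin{equation}\label{voi}
\Big\|\sum_k x_k\Big\|\le \max_k\|x_k\|+2\Big(\sum_k\|x_k\|_2^2\Big)^{1/2},
\end{equation}
and by the work of Junge \cite{J} and Junge, Parcet and Xu \cite{JPX} their span remains complemented for $p=1$ and $p=\infty$. A negative answer for free product algebras can be extracted from these results, although we have not seen it stated.

They give no information on hyperfinite algebras, the closest relatives of $L_\infty$. The embeddings of Junge, Sukochev and Zanin \cite{JSZ} do take values in the hyperfinite $\mathrm{II}_1$ factor $\R$, but at $p=1$ they come without a projection. Random matrices \cite{HT,CM} reproduce \eqref{voi} for finitely many variables at a time, but a direct sum of such models only yields a subspace of $S_1$. As far as we know, the problem was undecided for $\R$. We settle it for $\R$ and for all other algebras which are not of type I. Unless stated otherwise, von Neumann algebras have separable predual.

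\begin{main}\label{A}
Let $M$ be a von Neumann algebra which is not of type {\rm I}, for instance $M=\R$. Then $M_*$ has complemented subspaces $X_0$ and $X$, both with the RNP, such that
\begin{itemize}
\item[a)] $X_0$ has an unconditional basis and contains $\ell_q$ for every $1<q<2$. In particular, $X_0$ does not embed into $S_1$.
\item[b)] $X$ does not embed into the predual of any type {\rm I} algebra.
\end{itemize}
\end{main}

The difficulty is to obtain \eqref{voi} for infinitely many variables inside a hyperfinite algebra. The version with matrix coefficients is false there, see Remark \ref{nocb}. We add one matrix algebra at a time, in almost free position with respect to all the previous ones. Inequality \eqref{voi} is of no use in such an induction, because it loses too much when applied to two variables repeatedly. We follow instead a functional $\kappa$ which controls the top of the spectrum, is subadditive on free variables and is upper semicontinuous under strong convergence. The errors made at the different steps then simply add up.

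The assumption on the type cannot be removed. In fact, the phenomenon in Theorem \ref{A} characterizes it.

\begin{main}\label{B}
For a von Neumann algebra $M$ the following are equivalent.
\begin{itemize}
\item[i)] $M$ is of type {\rm I}.
\item[ii)] If a complemented subspace of $M_*$ has the RNP, then all its reflexive subspaces are isomorphic to Hilbert spaces.
\item[iii)] No complemented subspace of $M_*$ with an unconditional basis contains $\ell_q$ for some $1<q<2$.
\end{itemize}
\end{main}

Behind the implication i) $\Rightarrow$ ii) is a lifting argument, which also gives two positive versions of the Lewis--Stegall theorem. Here $\mu$ is a probability measure on a standard Borel space.

\begin{main}\label{C}
Let $X$ have the RNP.
\begin{itemize}
\item[a)] If $X$ is complemented in $L_1(\mu;\ell_2)$, then $X$ is isomorphic to a complemented subspace of $\ell_1(\ell_2)$.
\item[b)] If $X$ is completely complemented in the predual of a type {\rm I} algebra, then $X$ is completely isomorphic to a completely complemented subspace of $S_1$.
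\end{itemize}
\end{main}

Our construction takes place in the CAR algebra, so it has a consequence for $C^*$-algebras. Recall that, by the Lewis--Stegall theorem, an infinite dimensional complemented subspace of $C[0,1]$ with separable dual has dual isomorphic to $\ell_1$.

\begin{maincor}\label{D}
Let $B$ be a separable $C^*$-algebra. If $B$ is not of type {\rm I}, it has a complemented subspace with an unconditional basis and separable dual which admits every $\ell_p$, $2<p<\infty$, as a quotient. If $B$ is of type {\rm I}, every reflexive quotient of a complemented subspace with separable dual is isomorphic to a Hilbert space.
\end{maincor}

We do not know whether Theorem \ref{C} b) has an analogue for merely bounded projections on $L_1(\mu;S_1)$, nor whether it holds for completely bounded projections on $L_1(\R)$.

Section 1 contains the construction in the CAR algebra. In Section 2 we examine the resulting subspaces and deduce Theorem \ref{A}. The results for type I algebras and Corollary \ref{D} are proved in Section 3. We refer to \cite{Ta} for von Neumann algebras, to \cite{ER} for operator spaces and to \cite{DU} for the RNP. We write $\tr$ for the normalized trace on a matrix algebra, $\A=\bigotimes_{k\ge1}M_2$ for the CAR algebra and $\tau$ for its trace. Thus $\A$ is dense in $L_1(\R)=\R_*$.

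\numberwithin{equation}{section}

\section{A complementation result}

Fix two sequences $n_k\in\{1,2,4,\dots\}$ and $w_k\in\{1,\frac12,\frac14,\dots\}$. We equip the atomic algebra $A=\prod_k M_{n_k}$ with the trace
\[
\nu(a)=\sum_k w_k\tr(a_k),
\]
and denote by $A_0$ the finitely supported sequences. With the $L_p$ norms taken with respect to $\nu$, put
\[
\|x\|_\Sigma=\inf_{x=y+z}\big(\|y\|_1+\|z\|_2\big),
\qquad
\|a\|_\Delta=\max\big\{\|a\|_\infty,\|a\|_2\big\}.
\]
Let $\Sigma=L_1(A,\nu)+L_2(A,\nu)$, in which $A_0$ is dense, and let $\Delta$ be the completion of $A_0$ for the second norm.

Truncation to the first $l$ coordinates is contractive for both norms. On sequences of length $l$ the two norms are dual to each other for the bracket $\nu(xa)$. An element of $\Delta^*$ is therefore a sequence whose truncations are bounded in $\Sigma$. Decomposing each truncation and passing to a coordinatewise limit, we see from Fatou's lemma that such a sequence belongs to $\Sigma$, with the same bound. Hence $\Sigma=\Delta^*$ is a separable dual space, and it has the RNP.

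\begin{theorem}\label{comp}
There are operators
\[
J:\Delta\to\A,\quad Q:\A\to\Delta
\qquad\text{and}\qquad
J:\Sigma\to L_1(\R),\quad Q:L_1(\R)\to\Sigma
\]
such that $QJ=\mathrm{id}$ and $\|J\|\,\|Q\|\le 8$ in both cases.
\end{theorem}

We begin with the functional mentioned in the Introduction. Let $N$ be a von Neumann algebra with a faithful normal tracial state $\tau$, acting on $L_2(N)$. Let $e$ be the rank one projection onto $\mathbb{C}1$. For self-adjoint $x\in N$ we define
\[
\kappa(x)=\max\spec(x+2e)-2 .
\]
Up to an additive constant this is a value of the inverse Cauchy transform of $x$. Its use as a bound for the spectrum is in the spirit of Lehner's norm formula \cite{Le} and of the barrier method \cite{BSS,MSS}.

A sequence $x_n$ converges \emph{strongly} to $x$ if $\tau(f(x_n))\to\tau(f(x))$ and $\|f(x_n)\|\to\|f(x)\|$ for every polynomial $f$. The same definition applies to tuples and $*$-polynomials.

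\begin{lemma}\label{kappa}
The number $\kappa(x)$ depends only on the distribution of $x$. Moreover:
\begin{itemize}
\item[i)] $\max\spec(x)\le\kappa(x)+2$ and $|\kappa(x)-\kappa(y)|\le\|x-y\|$.
\item[ii)] If $\tau(x)=0$ and $\|x\|\le1$, then $\kappa(x)\le\|x\|_2^2$.
\item[iii)] If $x_n\to x$ strongly, then $\limsup_n\kappa(x_n)\le\kappa(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T=t+2-x$. If $T-2e$ is positive and invertible, so is $T$. If $T$ is positive and invertible, then
\[
T-2e=T^{1/2}\big(1-2T^{-1/2}eT^{-1/2}\big)T^{1/2},
\]
and $T^{-1/2}eT^{-1/2}$ is a positive rank one operator of norm $\tau(T^{-1})$. This shows that
\begin{equation}\label{res}
\kappa(x)<t\iff
t+2>\max\spec(x)\ \text{ and }\ \tau\big((t+2-x)^{-1}\big)<\tfrac12 .
\end{equation}
Since $\tau$ is faithful, $\spec(x)$ is the support of the distribution of $x$, and the first assertion follows. Property i) is clear from the definition.

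For ii), put $v=\|x\|_2^2$ and $u=v-x$. Then $\tau(u)=v$, $\tau(u^2)=v(1+v)$ and $2+u\ge1+v$. The identity
\[
\frac1{2+u}=\frac12-\frac u4+\frac{u^2}{4(2+u)}
\]
gives $\tau((2+u)^{-1})\le\frac12-\frac v4+\frac v4=\frac12$. By \eqref{res}, $\kappa(x)<t$ for every $t>v$.

For iii), take $c\ge\sup_n\|x_n\|$. Then $\max\spec(x_n)=\|x_n+c\|-c$ converges to $\max\spec(x)$. Let $t>\kappa(x)$. For large $n$ all the spectra lie in a compact interval on which $s\mapsto(t+2-s)^{-1}$ is continuous. Therefore $\tau((t+2-x_n)^{-1})\to\tau((t+2-x)^{-1})$, and \eqref{res} yields $\kappa(x_n)<t$ for large $n$.
\end{proof}

The next inequality is a known consequence of the additivity of the $R$-transform. The Fock space gives a short direct proof.

\begin{lemma}\label{sub}
If $x$ and $y$ are free and self-adjoint, then $\kappa(x+y)\le\kappa(x)+\kappa(y)$.
\end{lemma}

\begin{proof}
We may assume $x\in N_1$, $y\in N_2$ and $N=N_1*N_2$. Write $L_2(N)=\mathbb{C}1\oplus F_1\oplus F_2$, where $F_i$ is spanned by the reduced words beginning with a letter from $N_i$. Let $p_i$ be the projection onto $F_i$.

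Multiplication identifies $L_2(N_1)\otimes(\mathbb{C}1\oplus F_2)$ with $L_2(N)$. Under this identification $x$ acts on the first factor, and the projection onto $1\otimes(\mathbb{C}1\oplus F_2)$ is $e+p_2$. Hence
\[
x+2(e+p_2)\le\kappa(x)+2,
\qquad\text{and similarly}\qquad
y+2(e+p_1)\le\kappa(y)+2 .
\]
Adding these inequalities and using $e+p_1+p_2=1$, we obtain $x+y+2e\le\kappa(x)+\kappa(y)+2$.
\end{proof}

To return to matrices we need the following special case of a theorem of Collins and Male \cite{CM}, which builds on \cite{HT}.

\begin{theorem}[Collins/Male]\label{cm}
Let $C$ be a matrix algebra and let $U_n$ be a Haar distributed random unitary in $C\otimes M_{2^n}$. Almost surely, the tuple formed by $U_n$ and the matrix units of $C\otimes1$ converges strongly to the tuple formed by $u$ and the matrix units of $C$, where $u$ is a Haar unitary free from $(C,\tr)$.
\end{theorem}

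\begin{lemma}\label{step}
Let $B$ and $D$ be matrix algebras and let $r,\varepsilon>0$. There are an integer $n$ and a unital $*$-homomorphism $\rho:D\to B\otimes D\otimes M_{2^n}$ such that
\[
\kappa\big(b\otimes1\otimes1+\rho(d)\big)\le\kappa(b)+\kappa(d)+\varepsilon
\]
for all self-adjoint $b\in B$ and $d\in D$ of norm at most $r$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{cm} to $C=B\otimes D$ and fix a realization of $(U_n)$ for which the conclusion holds. We view $B$ and $D$ as subalgebras of $C$ and put
\[
f_n(b,d)=\kappa(b+U_ndU_n^*)-\kappa(b)-\kappa(d).
\]
The elements $b+U_ndU_n^*$ converge strongly to $b+udu^*$, and $b$ is free from $udu^*$. Lemmas \ref{kappa} iii) and \ref{sub} give $\limsup_nf_n(b,d)\le0$ for every pair $(b,d)$. By Lemma \ref{kappa} i), each $f_n$ is $2$-Lipschitz in each variable. The pairs under consideration form a compact set, so $f_n\le\varepsilon$ on this set when $n$ is large. We take $\rho(d)=U_ndU_n^*$.
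\end{proof}

\begin{proof}[\bf Step 1 of the proof of Theorem \ref{comp}]
Let $D_k=M_{2/w_k}\otimes M_{n_k}$ and $s_k=e_{11}-e_{22}\in M_{2/w_k}$. Then $\tr(s_k)=0$ and $\tr(s_k^2)=\tr|s_k|=w_k$.

Start with $B_0=\mathbb{C}$. Given $B_{k-1}$, apply Lemma \ref{step} to $B_{k-1}$ and $D_k$, with $r=k$ and $\varepsilon=2^{-k}$. We obtain a matrix algebra $B_k\supset B_{k-1}$ and a unital $*$-homomorphism $\rho_k:D_k\to B_k$. All sizes are powers of $2$, so the inductive limit of the $B_k$ is $\A$. Define
\[
\pi_k:M_{n_k}\to\A,\qquad\pi_k(a)=\rho_k(s_k\otimes a).
\]
Since $\rho_k$ preserves the trace,
\begin{equation}\label{pik}
\tau\big(\pi_k(a)\pi_k(b)\big)=w_k\tr(ab),
\qquad
\|\pi_k(a)\|_1=w_k\tr|a| .
\end{equation}

Let $a\in A_0$ be self-adjoint with $\|a\|_\Delta\le1$, and put $y_k=\sum_{j\le k}\pi_j(a_j)\in B_k$. We have $\|y_{k-1}\|\le k$, and $s_k\otimes a_k$ is a centered self-adjoint contraction. The choice of $\rho_k$ and Lemma \ref{kappa} ii) give
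\[
\kappa(y_k)\le\kappa(y_{k-1})+w_k\tr(a_k^2)+2^{-k}.
\]
As $\kappa(0)=0$, it follows that $\kappa(y_k)\le\|a\|_2^2+1\le2$. Thus $y_k\le4$ for every $k$, and the same applies to $-a$. Separating real and imaginary parts, we arrive at
\begin{equation}\label{hv}
\Big\|\sum_k\pi_k(a_k)\Big\|\le8\,\|a\|_\Delta
\qquad\text{for all }a\in A_0 .
\end{equation}
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[\bf Step 2 of the proof of Theorem \ref{comp}]
The ranges of the $\pi_k$ need not be exactly orthogonal. We correct this with signs. Let $r_k$ be the matrix $\mathrm{diag}(1,-1)$ placed in the $k$-th factor of a second copy of $\A$, and define
\[
J(a)=\sum_kr_k\otimes\pi_k(a_k)\in\A\otimes\A\cong\A,
\qquad a\in A_0 .
\]
The norm of $\Delta$ is unaffected by changing the signs of the coordinates, so \eqref{hv} gives $\|Ja\|\le8\|a\|_\Delta$. From \eqref{pik} we get
\[
\tau(Jx\,Ja)=\nu(xa),\qquad\|Jx\|_2=\|x\|_2,\qquad\|Jx\|_1\le\|x\|_1 .
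\]
Since $\|\cdot\|_1\le\|\cdot\|_2$ on $\R$, this implies $\|Jx\|_1\le\|x\|_\Sigma$.

Now let $y\in M_{2^l}\otimes\A$, where $M_{2^l}$ stands for the first $l$ factors of the copy of $\A$ containing the $r_k$. Then $\tau(y\,Ja)$ depends only on $a_1,\dots,a_l$. Hence there is a unique $Qy\in A_0$ with
\[
\nu\big(Q(y)\,a\big)=\tau(y\,Ja)\qquad\text{for all }a\in A_0 .
\]
We have $QJ=\mathrm{id}$ on $A_0$, and by duality
\[
\|Qy\|_\Sigma\le8\|y\|_1,\qquad\|Qy\|_\Delta\le\|y\| .
\]
The elements $y$ considered here are dense in $\A$ and in $L_1(\R)$, so $J$ and $Q$ extend as required.
\end{proof}

\begin{rem}\label{nocb}
Take $n_k=w_k=1$. Then the $u_k=\pi_k(1)$ are symmetries, and $\|\sum_{k\le n}\bar u_k\otimes u_k\|=n$ because they lie in a matrix algebra. For free symmetries, the sum with these coefficients has norm at most $3\sqrt n$. So \eqref{hv} has no analogue with matrix coefficients, and the cb-complementation results of \cite{J,JPX} cannot be transferred to $\R$.
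\end{rem}

\section{Subspaces of $L_1(\R)$}

We now choose the parameters so that $\Sigma$ has many reflexive subspaces. Let $\Phi(s)=\min\{s,s^2\}$. For a sequence $x=(x_k)$ with $x_k\in M_{n_k}$, we put $m(x)=\nu(\Phi(|x|))$.

\begin{lemma}\label{mod}
If $m(x)\le1$, then $x\in\Sigma$ and $\|x\|_\Sigma\le2$. If $x\in\Sigma$ and $m(x)\ge1$, then $\|x\|_\Sigma\ge1$.
\end{lemma}

\begin{proof}
For the first assertion, split $x$ according to the spectral projections of $|x|$ above and below $1$. The first part has $L_1$ norm at most $1$ and the second has $L_2$ norm at most $1$.

For the second assertion, let $x'=u|x'|$ be a truncation of $x$ and put $a=\min\{|x'|,1\}\,u^*$. Then $\nu(x'a)=m(x')$, $\|a\|_\infty\le1$ and $\|a\|_2^2\le m(x')$. Hence
\[
\|x\|_\Sigma\ge\|x'\|_\Sigma\ge\min\big\{m(x'),m(x')^{1/2}\big\},
\]
and we let the length of the truncation tend to infinity.
\end{proof}

The following is a discrete form of the usual embedding $x\mapsto x\otimes t^{-1/q}$ of $L_q$ into $L_1+L_2$. The scalar case goes back to \cite{R2}; see \cite{JSZ} for operators.

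\begin{prop}\label{lq}
Let $(d_i)$ be a sequence of powers of $2$. Assume that each pair $(d_i,2^{-j})$ with $j\ge0$ occurs infinitely often among the pairs $(n_k,w_k)$. Then $\Sigma$ contains a copy of $\big(\bigoplus_iS_q^{d_i}\big)_{\ell_q}$ for every $1<q<2$.
\end{prop}

\begin{proof}
Choose integers $L_i$ with $\sum_id_i2^{-L_i}\le1$. The assumption allows us to find pairwise disjoint finite sets $K_{i,l}$, for $i\ge1$ and $l\ge-L_i$, such that
\[
n_k=d_i\ \text{ for }k\in K_{i,l},
\qquad
\sum_{k\in K_{i,l}}w_k=2^ld_i .
\]
For $x=(x_i)$ define $(Tx)_k=2^{-l/q}x_i$ if $k\in K_{i,l}$, and $(Tx)_k=0$ for all other $k$. Then
\[
m(Tx)=\sum_i\sum_s\sum_{l\ge-L_i}2^l\,\Phi(2^{-l/q}s),
\]
where $s$ runs over the singular values of $x_i$.

Split the inner sum at $2^l=s^q$. The two parts are dominated by
\[
s\sum_{2^l\le s^q}2^{l(1-1/q)}
\qquad\text{and}\qquad
s^2\sum_{2^l>s^q}2^{l(1-2/q)} .
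\]
Since $1<q<2$, their sum is at most $C_qs^q$. Conversely, if $s^q\ge2^{-L_i}$, the term with $2^l\le s^q<2^{l+1}$ is present and is at least $s^q/2$. The remaining singular values contribute at most $\sum_id_i2^{-L_i}\le1$ to $\|x\|_q^q$. Therefore
\[
\tfrac12\big(\|x\|_q^q-1\big)\le m(Tx)\le C_q\|x\|_q^q .
\]
By Lemma \ref{mod} and homogeneity, $3^{-1/q}\|x\|_q\le\|Tx\|_\Sigma\le2C_q^{1/q}\|x\|_q$.
\end{proof}

Let us compare this with type I algebras. Such an algebra is a corner of $L_\infty(\mu)\bar\otimes B(\ell_2)$ for some standard probability measure $\mu$. Its predual is thus completely contractively complemented in $L_1(\mu;S_1)$.

Let $p_m$ be the projection onto the first $m$ coordinates of $\ell_2$. Put $f_m=1\otimes(1-p_m)$ and
\[
R_mx=x-f_mxf_m,\qquad x\in L_1(\mu;S_1).
\]
Then $R_m$ is a projection onto $L_1(\mu;Z_m)$, where $Z_m\subset S_1$ consists of the matrices supported on the first $m$ rows and columns. These matrices have rank at most $2m$, so $Z_m$ is isomorphic to $\ell_2$. The next lemma is a well-known consequence of uniform integrability, compare \cite{HRS,RX}.

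\begin{lemma}\label{refl}
Let $E$ be a reflexive subspace of $L_1(\mu;S_1)$ and $\varepsilon>0$. There is an $m$ such that $\|x-R_mx\|\le\varepsilon\|x\|$ for all $x\in E$. In particular, $E$ embeds into $L_1(\mu;\ell_2)$, and every reflexive subspace of $S_1$ is isomorphic to a Hilbert space.
\end{lemma}

\begin{proof}
The unit ball $B_E$ is weakly compact. By Akemann's criterion \cite[Theorem III.5.4]{Ta}, there are a normal state $\psi$ and $\delta>0$ with the following property: $|\langle x,a\rangle|\le\varepsilon$ whenever $x\in B_E$, $\|a\|\le1$ and $\psi(a^*a+aa^*)\le\delta$.

Choose $m$ with $2\psi(f_m)\le\delta$. For a contraction $y$, the element $a=f_myf_m$ satisfies $a^*a+aa^*\le2f_m$. Hence $\|f_mxf_m\|\le\varepsilon$ on $B_E$. For $\varepsilon=\frac12$ the map $R_m$ is an isomorphism on $E$. The last assertion is the case where $\mu$ is a point mass.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
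We first recall why $L_1(\R)$ is complemented in $M_*$. If $M$ has a summand of type II, it has a corner of type $\mathrm{II}_1$. Otherwise it has a summand of type III. By Haagerup and St{\o}rmer \cite[Theorem 11.1]{HS}, this summand has a faithful normal state whose centralizer is of type $\mathrm{II}_1$, and there is a normal conditional expectation onto the centralizer. Finally, every $\mathrm{II}_1$ algebra contains $\R$ as the range of a normal conditional expectation.

By Theorem \ref{comp}, each space $\Sigma$ is therefore isomorphic to a complemented subspace of $M_*$. We have seen that $\Sigma$ has the RNP.

For a), take $n_k=1$ and let each value $2^{-j}$ occur infinitely often among the $w_k$. The unit vectors form a $1$-unconditional basis of $X_0=\Sigma$. By Proposition \ref{lq}, $X_0$ contains $\ell_q$ for $1<q<2$. By Lemma \ref{refl}, $\ell_q$ does not embed into $S_1$.

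For b), let each pair $(2^i,2^{-j})$ occur infinitely often and put $X=\Sigma$. Fix $1<q<2$. Then $X$ contains the reflexive space $E=(\bigoplus_iS_q^{2^i})_{\ell_q}$. If $X$ embedded into a type I predual, Lemma \ref{refl} would embed $E$ into $L_1(\mu;\ell_2)$, and hence into a scalar $L_1$ space by means of Gaussian variables.

This is impossible, by a standard argument \cite{Pi}. For $g_{ab}\in L_1$ and signs $h_{ab}$, Khintchine's inequality gives
\[
\mathbb{E}\Big\|\sum_{a,b}\varepsilon_a\varepsilon_b'\,h_{ab}\,g_{ab}\Big\|_1
\sim\Big\|\Big(\sum_{a,b}|g_{ab}|^2\Big)^{1/2}\Big\|_1
\]
with absolute constants, and the right side does not depend on $h$. For the matrix units of $S_q^d$, the corresponding average equals $\|h\|_q$. This is $d$ when all $h_{ab}=1$, and $d^{1/2+1/q}$ when $h$ is a Hadamard matrix. The ratio is unbounded as $d=2^i\to\infty$.
\end{proof}

\section{Lewis--Stegall type results for type I algebras}

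The classical proof represents an operator on $L_1$ by a measurable function and approximates this function by countably valued ones. For an operator on $L_1(\mu;\ell_2)$ the representing function takes values in a nonseparable space of operators, and no such approximation is available. We show instead that all its values lift through one fixed map. In this section $N$ denotes an arbitrary von Neumann algebra with separable predual.

We use the noncommutative little Grothendieck theorem in its normal form \cite{Ha}. If $S:\ell_2\to N_*$ is a contraction, there is a normal state $\phi$ on $N$ such that
\begin{equation}\label{gt}
\|S^*y\|^2\le2\,\phi(y^*y+yy^*)\qquad\text{for all }y\in N .
\end{equation}

\begin{lemma}\label{lift1}
There is an operator $q:\ell_1(\ell_2)\to N_*$ such that every contraction $S:\ell_2\to N_*$ can be written as $S=q\widetilde S$ with $\|\widetilde S:\ell_2\to\ell_1(\ell_2)\|\le2$.
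\end{lemma}

\begin{proof}
Let $(\phi_\alpha)_{\alpha\ge1}$ be a norm dense sequence of normal states in which each term is repeated infinitely often. Let $H_\alpha$ be the separable Hilbert space obtained from the seminorm $\phi_\alpha(y^*y+yy^*)^{1/2}$ on $N$. The canonical map $j_\alpha:N\to H_\alpha$ is weak$^*$ to weak continuous and has norm at most $\sqrt2$. So it is the adjoint of a map $q_\alpha:H_\alpha^*\to N_*$. We define $q=\sum_\alpha q_\alpha$ on $(\bigoplus_\alpha H_\alpha^*)_{\ell_1}$, which is contractively complemented in $\ell_1(\ell_2)$.

We claim that for each normal state $\phi$ there are distinct indices $\alpha_n$ with
\begin{equation}\label{dom}
\phi\le\sum_{n\ge0}4^{-n}\phi_{\alpha_n}.
\end{equation}
Put $\psi_0=\phi$. Given a normal state $\psi_n$, choose a new index $\alpha_n$ such that $\|\psi_n-\phi_{\alpha_n}\|\le\frac14$. The positive part of $\psi_n-\phi_{\alpha_n}$ has norm at most $\frac14$, so it is dominated by $\frac14\psi_{n+1}$ for some normal state $\psi_{n+1}$. Thus $\psi_n\le\phi_{\alpha_n}+\frac14\psi_{n+1}$, and \eqref{dom} follows by iteration.

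Now let $\phi$ be given by \eqref{gt}. Then $\|S^*y\|^2\le2\sum_n\|2^{-n}j_{\alpha_n}y\|^2$. Hence there is an operator $W$ on the Hilbertian sum $\bigoplus_nH_{\alpha_n}$ such that
\[
S^*y=W\big((2^{-n}j_{\alpha_n}y)_n\big),\qquad\|W\|\le\sqrt2 .
\]
Let $\widetilde Sh$ have coordinate $2^{-n}(W^*h)_n$ at $\alpha_n$ and $0$ elsewhere. Then $q\widetilde S=S$, and the Cauchy--Schwarz inequality gives $\|\widetilde S\|\le\sqrt2\,(4/3)^{1/2}\le2$.
\end{proof}

\begin{lemma}\label{lift2}
There is a complete contraction $q:S_1\to N_*$ such that every complete contraction $S:S_1\to N_*$ can be written as $S=q\widetilde S$ with $\|\widetilde S:S_1\to S_1\|_{cb}\le1$.
\end{lemma}

\begin{proof}
Represent $N$ faithfully and normally on $\ell_2$, and let $q$ be the restriction of normal functionals. The adjoint $S^*:N\to B(\ell_2)$ is a normal complete contraction. By the factorization theorem for completely bounded maps \cite{ER}, $S^*=V^*\pi(\cdot)W$ for a representation $\pi$ and contractions $V$ and $W$.

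Replacing $\pi$ by its normal part does not change $S^*$. A normal representation of $N$ is contained in an amplification of the given one. So we may assume that $S^*y=V^*(y\otimes1)W$. This formula defines a normal complete contraction on all of $B(\ell_2)$, and $\widetilde S$ is its preadjoint.
\end{proof}

\begin{prop}\label{fact}
Let $X$ be a closed subspace of $N_*$ with the RNP.
\begin{itemize}
\item[a)] Every bounded map $T:L_1(\mu;\ell_2)\to X$, viewed as a map into $N_*$, factors through $\ell_1(\ell_2)$.
\item[b)] Every completely bounded map $T:L_1(\mu;S_1)\to X$, viewed as a map into $N_*$, factors through $S_1$ by completely bounded maps.
\end{itemize}
\end{prop}

\begin{proof}
Let $(F,Z)$ be $(\ell_2,\ell_1(\ell_2))$ in case a) and $(S_1,S_1)$ in case b). Let $q:Z\to N_*$ be given by Lemma \ref{lift1} or Lemma \ref{lift2}, respectively. In case b), norms of maps are understood to be cb-norms. We assume that $T$ has norm at most $1$ and that $\mu$ is complete.

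Fix a countable dense $\mathbb{Q}[i]$-linear subspace $F_0$ of $F$. For $h\in F_0$, the RNP provides $g_h\in L_\infty(\mu;X)$ with
\[
T(f\otimes h)=\int fg_h\,d\mu\qquad\text{for all }f\in L_1(\mu).
\]
Outside a null set, $h\mapsto g_h(\omega)$ is $\mathbb{Q}[i]$-linear and contractive, so it extends to a contraction $T(\omega):F\to X$. In case b) we apply the same norm estimate to the countably many matrices over $F_0$, and find that $T(\omega)$ is completely contractive almost everywhere.

Let $\mathcal U$ be the set of maps $F\to N_*$ of norm at most $1$, and $\mathcal V$ the set of maps $F\to Z$ of norm at most $2$. Both are Polish spaces for the strong operator topology, and $\omega\mapsto T(\omega)\in\mathcal U$ is measurable. The set
\[
\{(U,V)\in\mathcal U\times\mathcal V:\ qV=U\}
\]
is closed, and by the lifting lemmas it projects onto $\mathcal U$. The Jankov--von Neumann theorem \cite[Theorems 18.1 and 21.10]{Ke} gives a universally measurable map $\sigma:\mathcal U\to\mathcal V$ with $q\,\sigma(U)=U$. Define
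\[
\widetilde Tf=\int\sigma\big(T(\omega)\big)f(\omega)\,d\mu(\omega),
\qquad f\in L_1(\mu;F).
\]
Then $\widetilde T$ maps $L_1(\mu;F)$ boundedly into $Z$, and $q\widetilde T=T$.

In case b) it remains to check that $\widetilde T$ is completely bounded. The space $L_1(\mu;S_1)$ is the operator space projective tensor product of $S_1$ with the maximal operator space $L_1(\mu)$ \cite{ER}. Therefore
\[
CB\big(L_1(\mu;S_1),Z\big)=B\big(L_1(\mu),CB(S_1,Z)\big),
\]
and $\widetilde T$ has norm at most $2$ in the space on the right.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
Put $N_*=L_1(\mu;S_1)$. In a), we identify $L_1(\mu;\ell_2)$ with the functions supported on the first row, a complemented subspace of $N_*$. In b), we may assume that $X$ is completely complemented in $N_*$, by the remarks preceding Lemma \ref{refl}. In both cases we have a projection $P:N_*\to X$.

Apply Proposition \ref{fact} to the restriction of $P$ to $L_1(\mu;\ell_2)$ in a), and to $P$ itself in b). This gives $x=q\widetilde Tx$ for $x\in X$, and hence
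\[
\mathrm{id}_X=(Pq)\circ\widetilde T|_X .
\]
So the identity of $X$ factors through $\ell_1(\ell_2)$ in a), and through $S_1$ by completely bounded maps in b).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
i) $\Rightarrow$ ii). We may assume $M_*=L_1(\mu;S_1)$. Let $P$ be a projection onto a subspace $X$ with the RNP, and let $E\subset X$ be reflexive. By Lemma \ref{refl} there is an $m$ such that
\[
\|x-PR_mx\|=\|P(x-R_mx)\|\le\tfrac12\|x\|\qquad\text{for }x\in E .
\]
Thus $PR_m$ is an isomorphism on $E$. The range of $R_m$ is isomorphic to $L_1(\mu;\ell_2)$, so $PR_m$ factors through $\ell_1(\ell_2)$ by Proposition \ref{fact} a). It follows that $E$ embeds into $\ell_1(\ell_2)$, which is a subspace of $S_1$. By Lemma \ref{refl} again, $E$ is isomorphic to a Hilbert space.

ii) $\Rightarrow$ iii). The space $M_*$ is weakly sequentially complete \cite{Ta}, so it does not contain $c_0$. An unconditional basis of a subspace is then boundedly complete. Hence that subspace is isomorphic to a separable dual and has the RNP. If it is complemented, ii) prevents it from containing $\ell_q$ for $1<q<2$.

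iii) $\Rightarrow$ i) is Theorem \ref{A} a).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{D}]
Suppose that $B$ is not of type I. By Glimm's theorem, in the form \cite[Theorem 6.7.3]{Pe}, there is a completely positive contraction $B\to\A$ whose restriction to some $C^*$-subalgebra is a surjective $*$-homomorphism. Since $\A$ is nuclear, this homomorphism has a completely positive contractive right inverse \cite{CE}. So $\A$ is isomorphic to a complemented subspace of $B$, and by Theorem \ref{comp} the same is true of $\Delta$.

With the parameters used for $X_0$, the space $\Delta$ has an unconditional basis, and its dual $X_0$ is separable and contains $\ell_q$ for $1<q<2$. A reflexive subspace of a dual space is weak$^*$ closed. Therefore $\ell_p$ is a quotient of $\Delta$ when $\frac1p+\frac1q=1$.

Now suppose that $B$ is of type I, and let $Y$ be a complemented subspace with separable dual. Then $Y^*$ is isomorphic to a complemented subspace of $B^*$. Being separable, this subspace lies in $zB^*$, where $z\in B^{**}$ is the central support of a single state $\phi$. The algebra $zB^{**}\cong\pi_\phi(B)''$ is of type I and has separable predual. Since $Y^*$ has the RNP, Theorem \ref{B} shows that its reflexive subspaces are isomorphic to Hilbert spaces. These subspaces include the duals of all reflexive quotients of $Y$.
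\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J. Arazy and J. Lindenstrauss, Some linear topological properties of the spaces $C_p$ of operators on Hilbert space, Compositio Math. 30 (1975), 81--111.

\bibitem{BSS} J. Batson, D. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, SIAM J. Comput. 41 (2012), 1704--1721.

\bibitem{CE} M.-D. Choi and E. Effros, The completely positive lifting problem for $C^*$-algebras, Ann. of Math. 104 (1976), 585--609.

\bibitem{Chu} C.-H. Chu, A note on scattered $C^*$-algebras and the Radon--Nikodym property, J. London Math. Soc. 24 (1981), 533--536.

\bibitem{CM} B. Collins and C. Male, The strong asymptotic freeness of Haar and deterministic matrices, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 147--163.

\bibitem{DU} J. Diestel and J. J. Uhl, Vector Measures, Amer. Math. Soc., 1977.

\bibitem{ER} E. Effros and Z.-J. Ruan, Operator Spaces, Oxford Univ. Press, 2000.

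\bibitem{Ha} U. Haagerup, The Grothendieck inequality for bilinear forms on $C^*$-algebras, Adv. Math. 56 (1985), 93--116.

\bibitem{HRS} U. Haagerup, H. P. Rosenthal and F. Sukochev, Banach embedding properties of non-commutative $L^p$-spaces, Mem. Amer. Math. Soc. 163 (2003), no. 776.

\bibitem{HS} U. Haagerup and E. St{\o}rmer, Equivalence of normal states on von Neumann algebras and the flow of weights, Adv. Math. 83 (1990), 180--262.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group, Ann. of Math. 162 (2005), 711--775.

\bibitem{J} M. Junge, Embedding of the operator space $OH$ and the logarithmic `little Grothendieck inequality', Invent. Math. 161 (2005), 225--286.

\bibitem{JPX} M. Junge, J. Parcet and Q. Xu, Rosenthal type inequalities for free chaos, Ann. Probab. 35 (2007), 1374--1437.

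\bibitem{JSZ} M. Junge, F. Sukochev and D. Zanin, Embeddings of operator ideals into $\mathcal{L}_p$-spaces on finite von Neumann algebras, Adv. Math. 312 (2017), 473--546.

\bibitem{JX} M. Junge and Q. Xu, Noncommutative Burkholder/Rosenthal inequalities II: applications, Israel J. Math. 167 (2008), 227--282.

\bibitem{Ke} A. Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{Le} F. Lehner, Computing norms of free operators with matrix coefficients, Amer. J. Math. 121 (1999), 453--486.

\bibitem{LS} D. R. Lewis and C. Stegall, Banach spaces whose duals are isomorphic to $\ell_1(\Gamma)$, J. Funct. Anal. 12 (1973), 177--187.

\bibitem{LP} J. Lindenstrauss and A. Pe{\l}czy\'nski, Absolutely summing operators in $\mathcal{L}_p$-spaces and their applications, Studia Math. 29 (1968), 275--326.

\bibitem{MSS} A. Marcus, D. Spielman and N. Srivastava, Finite free convolutions of polynomials, Probab. Theory Related Fields 182 (2022), 807--848.

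\bibitem{Pe} G. K. Pedersen, $C^*$-Algebras and their Automorphism Groups, Academic Press, 1979.

\bibitem{Pi} G. Pisier, Some results on Banach spaces without local unconditional structure, Compositio Math. 37 (1978), 3--19.

\bibitem{RX} Y. Raynaud and Q. Xu, On subspaces of non-commutative $L_p$-spaces, J. Funct. Anal. 203 (2003), 149--196.

\bibitem{R1} H. P. Rosenthal, On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables, Israel J. Math. 8 (1970), 273--303.

\bibitem{R2} H. P. Rosenthal, On the span in $L^p$ of sequences of independent random variables II, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. II (1972), 149--167.

\bibitem{Ta} M. Takesaki, Theory of Operator Algebras I, Springer, 1979.

\bibitem{V} D. Voiculescu, A strengthened asymptotic freeness result for random matrices with applications to free entropy, Int. Math. Res. Not. (1998), no. 1, 41--63.

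\end{thebibliography}

\noindent{\bf 2020 Mathematics Subject Classification:} Primary 46L52; Secondary 46B22, 46L54.

\noindent{\bf Keywords:} Lewis--Stegall theorem, noncommutative $L_1$ spaces, complemented subspaces, strong asymptotic freeness.

\end{document}
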